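# Approximating Outer k-Planarity in Fixed-Parameter Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is *outer $k$-planar* if its vertices can be placed on a circle so that every edge, drawn as a chord, is crossed at most $k$ times. Kobayashi, Okada, and Wolff [SoCG 2025] recognized these graphs in $n^{O(k)}$ time. They also proved that the problem is XNLP-hard and that the least feasible $k$ is NP-hard to approximate within any constant factor.

We show that the problem is fixed-parameter approximable. Given any graph and an integer $k$, our algorithm runs in $f(k)\,n^{O(1)}$ time and either finds a circular drawing with at most $g(k)$ crossings per edge or correctly reports that the graph is not outer $k$-planar. Both $f$ and $g$ are doubly exponential in a polynomial of $k$. Consequently, every problem that is fixed-parameter tractable when an outer $k$-planar drawing is supplied remains so without the drawing. The fixed-parameter approximability of bandwidth, proved recently by Chudnovsky, Lokshtanov, and Nevo, is the special case of graphs with a universal vertex.

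## 1 Introduction

The *convex local crossing number* $\mathrm{lcr}^\circ(G)$ is the least $k$ for which $G$ is outer $k$-planar. It behaves like a width parameter. It bounds the treewidth [7, 14], and for graphs of bounded degree it is in turn bounded in terms of the treewidth [14]. In general it is much more restrictive than treewidth, as $K_{2,n}$ shows.

This restriction is algorithmically useful. Ren and Bodlaender [12] showed that List Coloring, Capacitated Dominating Set, Target Set Selection, and several other problems that are hard for treewidth are fixed-parameter tractable (FPT) on outer $k$-planar graphs. Their algorithms assume that a drawing is part of the input.

Finding the drawing is the bottleneck. Linear-time algorithms exist for $k=1$ [1, 9], and Chaplick et al. [4] gave a quasi-polynomial algorithm for every fixed $k$. Kobayashi, Okada, and Wolff [10] improved this to $2^{O(k\log k)}n^{3k+O(1)}$. They also showed that recognition is XNLP-hard, hence W[$t$]-hard for all $t$, and that no polynomial-time constant-factor approximation exists unless P = NP.

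**Parameterized approximation.** These lower bounds leave room for an FPT-algorithm that produces $g(k)$ crossings per edge, for some function $g$. This would suffice for all the applications above.

Such an algorithm must in particular approximate bandwidth. If $G$ arises from $H$ by adding a universal vertex, then $\mathrm{bw}(H)-1\le \mathrm{lcr}^\circ(G)=O(\mathrm{bw}(H)^2)$; compare [10]. An FPT-approximation for bandwidth was found for trees by Dregi and Lokshtanov [6]. For general graphs it was found only recently, with a doubly exponential guarantee, by Chudnovsky, Lokshtanov, and Nevo [5]. This is the result closest to ours.

Circular drawings pose further difficulties. There can be many vertices of large degree, each imposing its own bandwidth-like constraint. Moreover, some edges cannot be crossed at all. Let $F_0$ be an edge $uv$, and let $F_{d+1}$ be a triangle $uvw$ with copies of $F_d$ on $uw$ and $wv$. Then $F_d$ is outerplanar and has $d+1$ edge-disjoint $u$–$v$ paths. An edge that is disjoint from $F_d$ and crosses $uv$ therefore has more than $d$ crossings. Hence partial drawings cannot in general be interleaved at bounded cost.

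**Our contribution.** We give an FPT-approximation for all graphs, with $g(k)=2^{2^{O(k^5)}}$ (Theorem 8). It follows that polynomial time suffices to find a drawing whose quality depends on the optimum alone (Corollary 11), and that the algorithms of [12] need no drawing (Corollary 12). Our proof does not use [5]. Unlike [5], it yields no forbidden subgraphs.

We partition the graph recursively into pieces with small boundary, using only $L=O(k^3)$ levels. Each piece then has roughly $N=n^{2/L}$ children. A dynamic program with roughly $N^L$ states per piece is thus affordable, and so is a loss in quality at every level. We need a short description of partial drawings such that drawings with the same description can replace each other with bounded loss. Section 3 provides this description. Section 4 shows that every outer $k$-planar drawing can be dissected so that each piece has such a description, however many other pieces it crosses. Section 5 gives the algorithm.

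Some ingredients are borrowed. Counting components to limit the number of states follows Saxe [13] and [10], and the median split in Lemma 5 is due to Firman et al. [7]. Folding is a standard device for bandwidth (see [5]). Rounding table entries is used by Lampis [11], and trading quality for time through recursion of bounded depth appears, for example, in [2].

## 2 Preliminaries

Graphs are simple and $k\ge1$. We may draw edges as arbitrary curves inside a disk, since two edges that cross as chords also cross as curves. Drawings of the blocks of a graph can be combined without new crossings, so we assume that $G$ is biconnected and has $n\ge3$ vertices. We use two facts about outer $k$-planar graphs.

- Their treewidth is at most $1.5k+2$ [7].
- Any two vertices are joined by at most $2k+3$ internally disjoint paths [10].

We fix the constants
$$t=3k+6,\quad B=5(k+1)^2,\quad b=4B+4,\quad D=5B+9,\quad x=(b+1)t+4,\quad L=x+b.$$

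The *boundary* $\partial P$ of an edge set $P$ consists of the vertices incident with edges both in and outside $P$. The other endpoints of edges of $P$ are its *inner* vertices. If $\emptyset\ne P\ne E(G)$, then $|\partial P|\ge2$.

For $X\subseteq V(G)$, an *$X$-bridge* is either a single edge with both ends in $X$ or the set of edges incident with one component of $G-X$. A *piece* is an $X$-bridge for some $X$. Any two edges of a piece are linked by a sequence of its edges in which consecutive edges share an inner vertex. Every edge set $U$ is a union of $\partial U$-bridges.

**Observation 1.** *If $G$ is outer $k$-planar and $X\neq\emptyset$, there are at most $(k+2)|X|^2$ many $X$-bridges.*

*Proof.* For $|X|=1$ there is one bridge. Otherwise every bridge contains a path between two vertices of $X$, and these paths are internally disjoint. ∎

**Lemma 2.** *If $G$ is outer $k$-planar, we can compute in FPT time partitions $\mathcal P_0,\dots,\mathcal P_L$ of $E(G)$ into pieces, each refining the previous one, such that*

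- *$\mathcal P_0=\{E(G)\}\ne\mathcal P_1$, and $\mathcal P_L$ consists of single edges,*
- *every piece has at most $t$ boundary vertices, and*
- *every piece of $\mathcal P_j$ contains at most $N=O(k^3n^{2/L})$ pieces of $\mathcal P_{j+1}$, its* children.

*Proof.* Compute a rooted binary tree decomposition of width at most $1.5k+2$ whose tree $T$ has $\nu=O(n)$ nodes [3]. We choose node sets $\emptyset=M_0\subseteq\dots\subseteq M_L=V(T)$, each closed under lowest common ancestors. Then every component of $T-M_j$ has at most two neighbors in $M_j$ (see [8]).

To obtain $M_{j+1}$, select in each component of $T-M_j$ a set of $O(\nu^{1/L})$ nodes that leaves only components with fewer than $\nu^{1-(j+1)/L}$ nodes. Closing under lowest common ancestors increases the number of selected nodes in each component by a constant factor. In the first step, also select a node whose bag contains both ends of an edge.

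Let $X_j$ be the union of the bags of $M_j$, and let $\mathcal P_j$ be the set of $X_j$-bridges. The bags that meet a component $C$ of $G-X_j$ lie in one component of $T-M_j$. Hence $N_G(C)$ is covered by two bags. The children of the corresponding piece are bridges of $N_G(C)\cup(C\cap X_{j+1})$, a set of size $O(kn^{1/L})$. Now apply Observation 1. ∎

## 3 Assembling Drawings from Tiles

### 3.1 Tiles and Corridors

A *tile* is a closed disk with one to four *ports*, which are boundary intervals with disjoint interiors. Their endpoints are the *corners*. Deleting the interiors of the ports from the boundary leaves the *sides*, each of which is an interval or a single point.

A tile contains curves called *strands*, each representing part of an edge of $G$. Each end of a strand lies in the interior of a port or at a vertex of $G$. Vertices lie on the sides, occur at most once in the tile, and are incident with at least one strand. All other points of the sides are *blank*. There are three kinds of tiles.

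- A *plain* tile has no further structure. If it has one port, it is a *pocket*.
- A *junction* has three or four ports, and all its sides are points.
- A *corridor* has a left and a right port, and at most one side that is a point. If it has such a side, it is a *fan* and the point is its *center*.

A corridor carries auxiliary curves. Its *lane* is a simple curve from the left port to the right port. The lane touches the sides only at blank non-corner points, called *rests*, which divide it into *hops*.

Some rests carry a *cut*, which is a simple curve from the rest to the opposite side. In a fan, every rest carries a cut that ends at the center. In other corridors, cuts end at blank non-corner points. A cut meets the lane only at its own rest, and it meets other cuts only at the center.

A corridor is labeled with a *size* $(\ell,s)$, where $0\le s\le\ell\le|E(G)|$. It must have at least $\ell$ rests and at least $s$ cuts, and no rests if $\ell=0$. For fans we set $s=0$. Informally, $\ell$ is the number of steps that another subgraph needs in order to pass the corridor, and $s$ is the number of steps that the corridor can itself take.

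The *shape* of a tile records its kind, the arrangement of its ports, which sides are points, which corners are vertices, and its size. Its *load* is the maximum number of crossings of a strand with strands. Its *width* is the least integer $\kappa\ge2$ such that

- at most $\kappa$ strand ends lie on each port,
- a junction has at most $\kappa$ strands, and
- a corridor has at most $\kappa\ell$ rests, each hop and each cut is crossed at most $\kappa$ times, and each strand crosses hops and cuts at most $\kappa$ times in total.

A strand of a corridor is *exposed* if it ends on a port or crosses a hop or a cut.

### 3.2 Overlaying Two Corridors

**Lemma 3.** *Let $H$ and $H'$ be corridors of width at most $\kappa$ and of sizes $(\ell,s)$ and $(\ell,s')$, where $\ell\ge1$. Fix a correspondence between their ports and sides. Suppose that*

1. *either both are fans with corresponding centers, or neither is a fan and $s'\ge\ell/2$, and*
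2. *of any two corresponding corners at least one is blank, and the corridors share no vertex, except that both centers may be the same vertex.*

*Then we can construct a corridor of size $(\ell,s)$ that contains the vertices and strands of both, with corresponding ports and corners identified. It is a fan if and only if $H$ is, and it has width $\kappa^{O(1)}$. Exposed strands gain $\kappa^{O(1)}$ crossings. All other strands gain none and remain unexposed.*

*Proof.* We use two basic moves. First, we can *lead* $O(\kappa)$ strand ends alongside a hop or a port and deliver them in any order. The extensions cross only each other and the strands that meet this hop or port. Second, we can *multiply* a rest by replacing it with several nearby rests, each with a parallel copy of its cut if it has one.

*Fans.* Multiply rests so that both fans have $r=\kappa\ell$ rests. Slice them along their cuts into slabs $H_0,\dots,H_r$ and $H'_0,\dots,H'_r$. Each slab contains one hop.

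For each $i$, place $H_i$ and $H'_i$ one after the other around the common center. Lead the right strand ends of the first along the hop of the second, and the left strand ends of the second along the hop of the first. This requires the two non-center corners that meet to be blank. For $0<i<r$ they always are. For $i\in\{0,r\}$, condition 2 lets us choose a suitable order.

Now concatenate the $r+1$ pairs. The seams between pairs are the new cuts, and each new hop follows two old ones.

*Other corridors: folding $H'$.* We first rearrange $H'$ so that every rest carries a cut. Let $p$ and $q$ be consecutive rests such that $q$ carries a cut and $p$ does not, say with $p$ to the left of $q$. A *fold* is the following operation.

Slice $H'$ along the cut at $q$. In the left part, lead the severed strands back along the hop from $q$ to $p$. Let them leave through a short blank interval with endpoint $p$, on the side of this hop that does not contain the earlier part of the lane. Delete the hop. Glue the right part to the interval, identifying $q$ with $p$, and rejoin the strands. The interval is the new position of the cut.

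A fold removes one rest and one hop, and no remaining hop or cut gains a crossing. We fold as long as possible, but erase a cut, keeping its rest, once it has been used $4\kappa$ times. There are at most $\kappa\ell$ folds, so at most $\ell/4$ cuts are erased. At the end, at least $\ell/4$ cuts remain and every rest carries one. Each hop was used at most once and each cut at most $4\kappa$ times. Thus each exposed strand has gained $O(\kappa^3)$ crossings.

*Other corridors: threading $H'$ through $H$.* Multiply each rest at most $8\kappa$ times so that both corridors have $r=2\kappa\ell$ rests. Slice $H'$ into slabs $H'_0,\dots,H'_r$, which we may reflect individually.

For $0<i<r$, lead the right strand ends of $H'_i$ along its hop to its left port. Attach this port, whose corners are blank, to a short blank interval next to the $i$-th rest of $H$. For $H'_0$, condition 2 leaves three cases.

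- *Both left corners of $H'$ are blank.* Attach $H'_0$ next to the first rest in the same way. Lead the strands of the left port of $H'$ along the first hop of $H$ to the left port of $H$.
- *Each corridor has exactly one vertex among its left corners.* Lead the right strand ends of $H'_0$ to its left port. Join $H'_0$ and $H$ side by side at their blank left corners, concatenating their left ports.
- *Otherwise both left corners of $H$ are blank.* Attach the left port of $H$ to the right port of $H'_0$. Extend the lane and the left strand ends of $H$ along the hop of $H'_0$.

Treat $H'_r$ symmetrically. Finally, rejoin the strands between consecutive slabs by leading them along the lane of $H$. We keep the rests and cuts of $H$.

Each group of strands follows $O(1)$ hops and ports, and each hop or port is followed by $O(1)$ groups. Only exposed strands are extended or crossed, and the resulting lane and cuts cross only such strands. The bounds follow. ∎

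### 3.3 Operations and Atlases

We use the following operations. A blank corner that is identified with a vertex becomes that vertex. Strands that are joined end to end are still counted as separate strands.

- **Forget.** Regard a tile as plain, lower $s$, or turn an empty port of a plain tile into part of a side.
- **Glue.** Identify a port of one plain tile with a port of another.
- **Merge.** Join two pockets side by side at a blank corner of each, concatenating their ports.
- **Cell.** Glue pockets to all but two ports of a junction, where the two are opposite if the junction has four ports. The result is a corridor of size $(0,0)$. Its lane runs inside the junction, which is redrawn so that any two curves in it cross at most once.
- **Widen.** Expand the blank center of a fan of size $(\ell,0)$ to an interval. The result has size $(\ell,\ell)$.
- **Series.** Identify the right port of one corridor with the left port of another, as specified below.
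- **Overlay.** Apply Lemma 3, or superimpose two junctions with equally many ports so that any two strands cross at most once.

In a series operation, call a corner of the seam *usable* if it is blank in both corridors and is the center of neither. We require a usable corner, and we join the two lanes along the seam at a new rest in that corner. If both corridors are fans whose centers are identified, the seam becomes a cut and the result is a fan. Otherwise we erase the cuts of any operand that is a fan, and the seam becomes a cut if both its corners are usable. The new size is $(\ell_1+\ell_2+1,\ s_1+s_2+\varepsilon)$, where $\varepsilon=1$ if both corners are usable and $\varepsilon=0$ otherwise.

An *atlas* of a piece $P$ is a set of tiles whose nonempty ports are paired up, with a bijection between the strand ends of paired ports. We require two properties.

- Under these bijections, the strands join up to exactly the edges of $P$.
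- If a vertex lies in a tile but is not a corner of it, then all its edges in $G$ end at it in that tile.

The *type* of an atlas records the shapes of its tiles, with positive values of $\ell$ and $s$ rounded down to powers of two. It also records the pairing of ports, which corners are the same vertex, and the names of those corners that belong to $\partial P$. By doubling all rests, a corridor can be given any size with the same rounding. Rounding and doubling change the width by a constant factor.

We will assemble tiles from the atlases of the children of a piece, together with *empty* tiles, which have no strands. The strand ends on one port of a child's tile form a *bundle*, and the bundle on the paired port is its *partner*.

Input tiles and plain tiles have *depth* 0. The depth of any other tile is the maximum depth of its operands, plus one if the operation is an overlay. An operation is *legal* if the following conditions hold.

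- Ports that are glued together carry exactly the partners of each other's bundles. The strands are then joined as the atlases prescribe.
- No two distinct vertices are identified, and no vertex occurs twice in the result.
- A vertex ceases to be a corner only if all its edges end at it in the resulting tile.
- The result has depth at most $D$ and at most $B$ bundles on each port.

**Lemma 4.** *If all input tiles have width and load at most $K$, then every tile obtained by legal operations has width and load at most $(BK)^{2^{O(D)}}$.*

*Proof.* Every port carries at most $BK$ strand ends. The width of a cell is bounded by that of its junction, whatever its pockets contain. Any sequence of series and widening operations increases the width by only a constant factor, because each hop is extended at most once at either end and each strand end reaches at most one seam. An overlay increases the width polynomially. By induction, tiles of depth $d$ have width $(BK)^{2^{O(d+1)}}$.

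A strand gains at most $BK$ crossings when one of its two ends is joined to another strand. Redrawing a junction leaves it with fewer crossings than the width. Otherwise it gains crossings only in overlays of corridors in which it is exposed.

Once a strand belongs to a plain tile, it can enter a corridor only inside a pocket of a cell, and it is never exposed again. Before that, every overlay that involves it increases the depth. Hence it is exposed in at most $D$ overlays. ∎

## 4 Dissecting an Outer k-Planar Drawing

In this section we fix an outer $k$-planar straight-line drawing of $G$. It is used only in the analysis.

### 4.1 Regions

A *region* is a convex part of the disk together with a set $F$ of edges. It is bounded by one to four chords, its *ports*, and by arcs or points of the circle, its *sides*. Every edge of $F$ meets the interior of the region or coincides with a port.

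A point is *blank* in the region if no edge of $F$ ends there. When we count the edges that cross a chord of the region, we count only edges of $F$. Every port must be crossed at most $B$ times, and we require:

**(C)** If a point of a side is neither blank nor a corner, then all edges of $G$ at this point belong to $F$.

We divide regions in two ways.

- A *split* cuts a region along a chord. An edge that crosses the chord belongs to both parts, and an edge that coincides with it is given to one of them.
- A *separation* by a piece $P$ replaces the region by two copies, its *layers*, with edge sets $F\cap P$ and $F\setminus P$. We use it only if all vertices of $\partial P$ on the sides are corners.

Both preserve (C).

A region is a *pocket* if it has one port. It is a *strip* if it has two ports, each crossed at most $2k$ times. It is a *junction* if it has three or four ports and all its sides are points.

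Consider a region with two ports $c_0,c_{\ell+1}$ and a sequence $c_0,c_1,\dots,c_{\ell+1}$ of distinct, pairwise non-crossing chords that join the two sides, in this order. Two consecutive chords bound a *cell*. If a side of a cell is not a point, the chord between its ends is a *side chord*. The region is a *ladder* with *rungs* $c_1,\dots,c_\ell$ if

- **(L1)** every rung has a blank endpoint,
- **(L2)** every $c_i$ and every side chord is crossed at most $B$ times, and
- **(L3)** every edge of $F$ crosses at most two rungs.

A ladder is a *fan* if one side is a point and the other endpoint of every rung is blank. By (L1), a ladder with a side that is a non-blank point is a fan.

Regions have shapes just as tiles do. Pockets and strips are plain. A fan has the shape of a fan of size $(\ell,0)$. Any other ladder has the shape of a corridor of size $(\ell,s)$ that is not a fan, where $s$ counts the rungs with two blank endpoints. If one of its sides is a point, that point is blank and we regard it as an interval.

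### 4.2 Removing One Piece

Fix a piece $P\ne E(G)$ with $Z=\partial P$ and $|Z|\le t$. We say that a layer *occupies* a chord if one of its edges crosses the chord or ends at an endpoint of the chord that is not in $Z$.

**Lemma 5.** *Every pocket, strip, junction, or ladder can be divided into at most $\alpha=2^{O(k^3)}$ regions of these kinds, each with $F\subseteq P$ or $F\cap P=\emptyset$, such that the following holds.*

1. *The operations of Section 3.3 undo the division on the level of shapes.*
2. *Overlays are used only to restore a junction, a strip, or a ladder that has rungs, all of them occupied by $F\cap P$.*
3. *If $P$ is a single edge, then no resulting ladder contains it.*

*Proof.* A junction is simply separated. We next treat strips and ladders, which produce pockets, and then pockets, which may produce strips.

*Step 1: Cells.* A ladder comes with a sequence of chords. In a strip, take the ports together with a maximal set of pairwise non-crossing edges of $F$ that join the two sides and differ from the ports. By maximality, an edge that crosses a side chord also crosses one of the two chords bounding that cell. Thus side chords are crossed at most $4k$ times.

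Call a cell *special* if

- it is the first or the last cell,
- a vertex of $Z$ lies on one of its sides and is not a common endpoint of its two chords, or
- some layer occupies exactly one of its two chords.

At most $2t$ cells satisfy the second condition. A stretch of consecutive cells that do not satisfy it contains at most one vertex $z\in Z$, and this vertex is common to all its chords.

**Claim.** *If a layer occupies neither of two chords $c,c'$ of such a stretch, then it has no edge between them and occupies no chord between them.*

Suppose otherwise. Let $W$ be the set of endpoints of edges of the layer that lie on the sides strictly between $c$ and $c'$. No edge of the layer crosses $c$ or $c'$, or ends at one of their endpoints other than $z$. Hence $W\ne\emptyset$. By (C), and since $W\cap Z=\emptyset$, all edges at $W$ belong to the layer. So $W$ has no neighbor outside $W$ except possibly $z$. As $|Z|\ge2$, this contradicts biconnectivity and proves the claim.

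By the claim, the chords of a stretch that a layer occupies are consecutive. Hence there are $O(t)$ special cells. Put $w=2k+1$. A maximal sequence of non-special cells is a *run* if it has at least $2w$ cells. We declare all cells outside runs special, which gives $O(k^2)$ special cells in total.

Split the region into its runs and special cells. Split each special cell along its side chords into a junction and at most two pockets, and separate the junction. The cell operation restores a special cell. In a strip, forgetting and gluing undo the remaining splits.

In a ladder we use series operations. To verify this, let a ladder $R$ be split at a rung into $R_1$ and $R_2$. If $R$ is a fan, then so are $R_1$ and $R_2$, and the operation applies directly. Otherwise, first widen each $R_i$ that is a fan whose center is blank in $R$. Every endpoint of the seam that is blank in $R$ is then usable, and one exists by (L1). The result is not a fan. Every rung with two blank endpoints in $R$ contributes to its value of $s$, which we lower if necessary.

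A run with edges of at most one layer is finished. By the claim, both layers occupy all chords of any other run.

A single edge has no inner vertex, so it occupies a chord only by crossing it. By (L3) in a ladder, and by $k$-planarity in a strip, it cannot cross all chords of a run. It therefore belongs to no run, which gives statement 3.

*Step 2: Runs of a ladder.* Separate the run. Both layers are ladders with the same rungs. If the run is a fan, then both layers are fans.

Otherwise, widen any layer that is a fan, noting that its center is blank. Each rung has at most one non-blank endpoint. That endpoint is not in $Z$, so it is blank in one of the layers. Hence the sizes $(\ell,s_1)$ and $(\ell,s_2)$ of the layers satisfy $s_1+s_2\ge\ell$, and both $s_i$ are at least the value $s$ of the run. Lemma 3 restores the run, with the layer of larger $s_i$ as $H'$.

*Step 3: Runs of a strip.* The chords $e_0,\dots,e_h$ of the run are edges. Separate the run. We turn each layer into a ladder with one rung for each multiple $i$ of $w$ with $w\le i\le h-w$.

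If $e_i$ belongs to the other layer, it is the rung. Otherwise the other layer occupies $e_i$ through an edge $f_i$ that crosses it. Let $p_i$ be an endpoint of $f_i$. The rung joins $p_i$ to the endpoint of $e_i$ on the opposite side.

In both cases the rung has an endpoint outside $Z$ that belongs to the other layer, which gives (L1). Since $f_i$ has at most $k$ crossings, the rung lies between $e_{i-k}$ and $e_{i+k}$. Hence the rungs are distinct and non-crossing. An edge that crossed three of them would cross more than $k$ of the edges $e_j$, which gives (L3).

For (L2), note that a new cell lies in a range of at most $5k+2$ consecutive edges $e_j$. Add to these the at most two edges $f_i$ used for its rungs. We claim that every edge $e$ that crosses a rung, port, or side chord of the new cell equals or crosses one of these edges.

Indeed, suppose that $e$ neither equals nor crosses any of these $e_j$. Then it lies within one old cell, and by maximality both its ends are on the same side of that cell. The chord that it crosses ends strictly between them, hence at some $p_i$. So $e$ crosses $f_i$. This gives at most $(5k+4)(k+1)\le B$ crossings.

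If the run has a side that is a point, both ladders are fans. Otherwise the run contains no vertex of $Z$, and each chosen $e_i$ is a rung with two blank endpoints in one of the two ladders. So again $s_1+s_2\ge\ell$. In both cases, Lemma 3 followed by forgetting restores the run.

*Step 4: Pockets.* A pocket with edges of at most one layer is finished. Consider any other pocket, with port $uv$.

Suppose that $q>2k$ edges cross $uv$. Take the median one along the port, and let $p$ be its endpoint in the pocket. An edge that crosses $up$ crosses either the median edge or the part of the port between it and $u$. Thus $up$, and likewise $pv$, is crossed at most $\lfloor q/2\rfloor+k<q$ times. Split off the junction $upv$, separate it, and continue with the two new pockets. After at most $2^B$ such steps, all remaining pockets have ports that are crossed at most $2k$ times. Gluing undoes these splits.

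Suppose now that the side of the pocket contains a vertex $z\in Z$. Cut off an empty sliver by a chord from $z$ to a nearby point of the side. This turns the pocket into a strip, to which we apply Step 1. Forgetting the new port undoes this. To see that the recursion ends, count the vertices of $Z$ on the side of a pocket, counting non-corners twice. This number is at most $2t$, and it is smaller in every pocket that the strip produces.

Suppose finally that the side avoids $Z$. If $u$ is blank in one layer and $v$ in the other, separate the pocket. Merging undoes this. Otherwise both corners belong to the same layer. By (C) and connectivity, an edge of the other layer crosses $uv$. Let $p$ be its endpoint in the pocket. Split off and separate the junction $upv$, whose ports are crossed at most $3k$ times. Each of the two new pockets can now be separated as in the previous case.

The recursion has depth $O(t)$ and branching $O(k^2)\,2^{B}$, which gives the bound on $\alpha$. ∎

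### 4.3 Removing All Pieces

Let $P$ be a piece of the hierarchy and let $R$ be a region. A child $Q$ of $P$ is *open* in $R$ if an edge of $Q\cap F$ crosses a port or ends at a corner that is an inner vertex of $Q$. It is *inside* $R$ if it meets $F$ but is not open.

**Lemma 6.** *At most $b$ children are open in $R$. A child inside $R$ is contained in $F$. The union $U$ of the children inside $R$ satisfies $|\partial U|\le x$.*

*Proof.* At most $4B$ edges cross ports. The regions that we use have at most four corners, and each corner is an inner vertex of at most one child. This gives the first statement. The second follows from (C), because the edges of a piece are linked through its inner vertices.

Let $u\in\partial U$ be neither a corner nor in $\partial P$. An edge at $u$ outside $U$ belongs to a child $Q$, and it lies in $F$ by (C). So $Q$ is open and $u\in\partial Q$. Hence $|\partial U|\le4+t+bt=x$. ∎

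We now define a set $\mathcal R(P)$ of regions for every piece $P$, from the top down. The set $\mathcal R(E(G))$ consists of one pocket that contains the whole drawing and has an uncrossed port with blank corners.

Given $\mathcal R(P)$, we process each of its regions in *rounds*. A round selects a child $Q$ that meets $F$ and applies Lemma 5. The resulting regions with edges of $Q$ go to $\mathcal R(Q)$. The other nonempty regions are processed further. We always select the open child that has been open for the largest number of rounds, or any child meeting $F$ if none is open.

All splits and separations, over all levels, form a binary tree of regions. We call it the *history*.

**Lemma 7.** *Every $\mathcal R(Q)$ has at most $m=\alpha^{(b+1)L}$ regions. Their crossed ports come in pairs, formed by the two sides of a split.*

*Proof.* Fix a region of $\mathcal R(P)$ and a child $Q$. As long as $Q$ is inside a region, no other current region contains an edge of it. The round that changes this distributes $Q$ over at most $\alpha$ regions.

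An open child remains open in every descendant region in which it has an edge. So in each of these regions, fewer than $b$ children have priority over $Q$, and every round removes one of them or $Q$ itself. Along each branch, $Q$ is therefore selected within $b$ rounds. Hence $|\mathcal R(Q)|\le\alpha^{b+1}|\mathcal R(P)|$.

Every crossed port was created by a split. On either side of that split, later splits pass the port to exactly one part, and separations keep the edges of $Q$ together. Thus exactly one region of $\mathcal R(Q)$ on each side inherits it. ∎

By Lemma 7, $\mathcal R(Q)$ has a *type*, defined exactly as for an atlas.

## 5 Approximating Outer k-Planarity

We consider the following problem.

> **Problem:** $g$-Approximate Outer $k$-Planarity
> **Input:** A graph $G$ with $n$ vertices and an integer $k\ge1$.
> **Task:** Find an outer $g(k)$-planar drawing of $G$, or correctly report that $G$ is not outer $k$-planar.

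### 5.1 An FPT-Algorithm

**Theorem 8.** *For a function $g(k)=2^{2^{O(k^5)}}$, the problem $g$-Approximate Outer $k$-Planarity can be solved deterministically in time $f(k)\,n^{O(1)}$, where $f(k)=2^{2^{k^{O(1)}}}$.*

We compute the hierarchy of Lemma 2. Then, from the bottom up, we compute for every piece a table of atlases with at most $m$ tiles, keeping one atlas per type.

For a piece of $\mathcal P_L$, which is a single edge, we enumerate all atlases with at most $m$ tiles that contain no corridor and have one strand per tile. They have width 2 and load 0.

For any other piece $P$, we build *objects*. An object chooses one stored atlas for each child that it involves and uses each tile of that atlas at most once. Objects may be combined only if they agree on these choices and use disjoint sets of tiles. There are two phases.

1. Objects are single tiles. We start with the empty tiles and the tiles of the children's atlases, in all sizes with the given rounding. We then apply legal operations.
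2. Objects are sets of at most $m$ tiles from the first phase, with rounded sizes. We take unions. If a bundle meets its partner in a union, their two ports must carry exactly the partners of each other's bundles, and we pair these ports.

A child may be declared *finished* once all its tiles are used and each of its bundles has been glued or lies on a paired port. The other children involved in the object are *open*. Let $U$ be the union of the finished children. A vertex is *live* if it has an edge outside $U$. The *state* of an object consists of

- the set $U$,
- the open children, the types of their atlases, and the subsets of tiles used,
- the shapes of the object's tiles and, in the first phase, the depth,
- the pairing of ports and the bundles on unpaired ports, and
- which corners are the same vertex, and the names of the live ones.

We keep only objects with at most $b$ open children and $|\partial U|\le x$, and only one object per state. Each phase continues until no new state arises. The objects with $U=P$ are atlases of $P$, and they form its table.

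The states of the operands determine whether an operation is allowed and what the resulting state is. Indeed, a vertex that is not live cannot occur in another operand. For a live vertex, the set $U$ and the data of the open children determine whether all its edges end in the tile. Hence keeping one object per state loses no state.

**Lemma 9.** *If $G$ is outer $k$-planar, then the table of every piece $P$ contains an atlas with the type of $\mathcal R(P)$.*

*Proof.* Let $P\in\mathcal P_L$. By Lemmas 5 and 7, $\mathcal R(P)$ has at most $m$ regions and no ladder. These regions themselves form one of the enumerated atlases.

Now let $P$ have children. By induction, each child $Q$ has a stored atlas with the type of $\mathcal R(Q)$. After resizing, its tiles have exactly the shapes of the corresponding regions. Their corners agree with those of the regions, up to renaming the inner vertices of $Q$.

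For each $R\in\mathcal R(P)$, undo the rounds applied to $R$, using these tiles and using empty tiles for the empty regions. By Lemma 5, this yields a tile with the shape of $R$. At each region on the way, declare the children inside it finished. By Lemma 6, all states that arise are kept.

We check that the operations are legal. Glued ports carry partner bundles by Lemma 7. A port carries at most $B$ bundles, because each bundle accounts for an edge crossing the corresponding chord. A vertex common to two operands is an endpoint of a splitting chord or a common corner of two layers, so its copies are identified. By (C), a vertex ceases to be a corner only when all its edges are present.

It remains to bound the depth. Consider a chain of nested overlays with no plain tile between them, and apply statement 2 of Lemma 5.

- Only the outermost overlay can restore a strip.
- The overlays that restore ladders remove distinct children, and all of these occupy a fixed rung of the innermost such ladder. Each of these children crosses the rung or has an inner vertex at one of its ends. So there are at most $B+2$ of them.
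- The overlays that restore junctions remove distinct children from one junction. It has at most $4B+6$ edges, since each edge crosses a port or joins two corners.

The depth is therefore at most $5B+9=D$.

In the second phase, we follow the history upward from the regions of $\mathcal R(P)$. At each region of the history, we form the union of the tiles built for the members of $\mathcal R(P)$ below it, and we declare the children inside that region finished. The unpaired nonempty ports of this union are ports of the region, so they carry only bundles of open children. By Lemma 6, the state is again kept. At the root of the history we obtain an atlas with the type of $\mathcal R(P)$. ∎

**Lemma 10.** *If $G$ is outer $k$-planar, then all tables are computed in time $f(k)\,n^{O(1)}$.*

*Proof.* The set $\partial U$ consists of at most $x$ boundary vertices of children, and $U$ is a union of $\partial U$-bridges. By Observation 1, there are at most $(tN+1)^x\,2^{(k+2)x^2}$ choices for $U$. There are at most $(N+1)^b$ choices for the open children. Since $L=x+b$, the product of these two bounds is $2^{k^{O(1)}}n^2$.

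The rest of the state describes $O(bm)$ tiles. All their sizes are rounded, except for one size in the first phase, which has $n^{O(1)}$ possible values. This leaves $(bm\log n)^{O(bm)}\,n^{O(1)}$ choices. We have $m=2^{k^{O(1)}}$ and $(\log n)^r\le r^{O(r)}n$ for $r\geq2$. So the number of states is $2^{2^{k^{O(1)}}}n^{O(1)}$.

Every operation has at most three operands. By Lemma 4, a stored object, represented by its planarization, has size $2^{2^{k^{O(1)}}}n^{O(1)}$. Operations take time polynomial in this size, and there are at most $(L+1)|E(G)|$ pieces. ∎

*Proof of Theorem 8.* We reject if the construction of Lemma 2 fails, if the time bound of Lemma 10 is exceeded, or if the table of $E(G)$ contains no atlas consisting of a single pocket. By Lemmas 2, 9, and 10, an outer $k$-planar graph is never rejected.

Otherwise, the pocket is a drawing of $G$ in a disk with all vertices on the boundary. We output their cyclic order.

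Let $K_j$ bound the width and the load of the tiles stored at level $j$. Then $K_L=2$, and Lemma 4 gives $K_j\le(BK_{j+1})^{2^{O(D)}}$. Hence $K_0=2^{2^{O(DL)}}$. Strands are created only at level $L$, so each edge consists of at most $m$ strands. Every edge is thus crossed at most $mK_0$ times. Since $DL=O(k^5)$, the theorem follows. ∎

### 5.2 Consequences

**Corollary 11.** *There is a polynomial-time algorithm that, given a graph $G$, finds a circular drawing with at most $2^{2^{k^{O(1)}}}$ crossings per edge, where $k=\max\{2,\mathrm{lcr}^\circ(G)\}$.*

*Proof.* We may take $f$ to be increasing. Run the algorithm of Theorem 8 for $k'=1,2,\dots$ as long as $f(k')\le n$, and return the first drawing found. If none is found, then $n<f(k)$, and an arbitrary drawing has fewer than $f(k)^2$ crossings per edge. ∎

**Corollary 12.** *Every problem that is FPT with respect to $k$ when an outer $k$-planar drawing is given is FPT with respect to $\mathrm{lcr}^\circ(G)$ without a drawing. This includes List Coloring, Precoloring Extension, Capacitated Dominating Set, Capacitated Vertex Cover, and Target Set Selection.*

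*Proof.* Run the algorithm of Theorem 8 for $k=1,2,\dots$ until it returns a drawing, and then use that drawing. The listed problems are FPT with a given drawing by [12]. ∎

## 6 Open Problems

- How small can $g$ be? We have not tried to optimize it, but our method loses a polynomial in each of up to $DL$ nested overlays.
- Is there a characterization of bounded convex local crossing number by explicit forbidden subgraphs, as there is for bandwidth [5]?
- Can $\mathrm{lcr}^\circ(G)$ be approximated in polynomial time within a factor polylogarithmic in $n$?
- Which other XNLP-hard layout problems can be approximated through a hierarchy of bounded depth? The part of our proof that is specific to circular drawings is the pair of Lemmas 3 and 5.
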